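\documentclass{amsart}
\usepackage{a4wide}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\injto}{\hookrightarrow}

\title{On the $(3,7)$-regularity of point graphs of partial quadrangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper we give a short proof of a theorem of Pech: a $3$-isoregular
point graph of a partial quadrangle is $(3,7)$-regular. The original proof
combines a decomposition theory for graph types with computer searches. Ours
consists of one elementary lemma on graphs without an induced $K_4-e$ and one
double count. No graph types are enumerated, by hand or by computer.

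The same argument yields the $5$-vertex condition for the point graphs of all
partial quadrangles.
\end{abstract}

\maketitle

\section{Introduction}
Strongly regular graphs imitate, by counting, the symmetry of rank $3$ graphs.
There are two classical ways to demand a closer imitation. The
\emph{$t$-vertex condition} of M.~D.~Hestenes and D.~G.~Higman
\cite{HesHig71,Hig71} counts all subgraphs of order at most $t$ through a pair
of vertices, while \emph{$k$-isoregularity} counts the common neighbors of up to
$k$ vertices. Ch.~Pech \cite{Pec21} combined them into \emph{$(m,n)$-regularity},
in which subgraphs of order at most $n$ are counted over at most $m$ fixed
vertices. Surveys of the subject can be found in \cite[Section~9]{Rei15} and
\cite{BroIhrKan23}.

Quadrangles provide graphs that are very regular without having rank $3$.
S.~Reichard \cite{Rei15} established the $5$-vertex condition for point graphs
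of generalized quadrangles, and the $7$-vertex condition when the order is
$(q,q^2)$. Pech extended the first result to partial quadrangles. His main
theorem strengthens the second: every $3$-isoregular point graph of a partial
quadrangle is $(3,7)$-regular.

Both authors first reduce the problem to a restricted class of graph types, and
then go through this class, using that $K_4-e$ is not an induced subgraph of a
point graph (cf.~P.~J.~Cameron \cite{Cam75}). Reichard, who fixes two vertices,
does this by a case analysis with explicit counts. Pech develops a
decomposition theory based on pushouts, which leaves only the types with a
$4$-connected closure, and searches these by computer for the orders $(3,5)$,
$(3,6)$, and $(3,7)$. We know of no other proof of his theorem.

We show that a single reduction step suffices and leaves no types to be
examined. The step goes back to Reichard (\cite[Theorem~3]{Rei00},
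cf.~\cite[Section~4]{Rei15}): in a counterexample with the fewest vertices and
the most edges, delete a vertex of valency at most $k$, and count by
$k$-isoregularity the ways to put it back. This double count is also the
simplest instance of the one behind Pech's type counting lemma. What we add is
the following. A line is determined by two points, so among the neighbors of a
vertex that lie on one line, only two need to be counted towards its valency.
With valency measured in this way, there is \emph{always} a vertex to delete,
as long as the order is at most $2k+1$ (Lemma~\ref{small}). Hence, for $k\ge2$,
a $k$-isoregular graph without an induced $K_4-e$ is $(k,2k+1)$-regular
(Proposition~\ref{criterion}). Pech's two theorems are the cases $k=2$ and
$k=3$ (Theorem~\ref{main}).

The proof of Theorem~\ref{main} uses only the definitions. Results from the
literature enter afterwards, when the theorem is applied to particular
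families, and they are the same ones as in \cite{Pec21}.

\section{Preliminaries}
All graphs are finite and simple. We write $V(\Gamma)$ for the vertex set of a
graph $\Gamma$, and $\Gamma(M)$ for the subgraph induced by a set $M$ of
vertices. Deleting a vertex $v$ gives the graph $\Gamma-v$. An \emph{embedding}
$\Theta\injto\Gamma$ is an isomorphism from $\Theta$ onto an induced subgraph of
$\Gamma$. A \emph{common neighbor} of $M$ is a vertex adjacent to all elements
of $M$.

\begin{definition}
A graph is \emph{$k$-isoregular} if any two sets of at most $k$ vertices that
induce isomorphic subgraphs have equally many common neighbors. It is
\emph{diamond-free} if the common neighbors of each edge are pairwise adjacent,
that is, if it has no induced subgraph $K_4-e$.
\end{definition}

A graph that embeds into a diamond-free graph is itself diamond-free.

\section{Graph types and regularity conditions}

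\subsection{Basic definitions}
The following notions are those of \cite{Pec21}. There a graph type is an
embedding $\Delta\injto\Theta$; we identify $\Delta$ with its image.

\begin{definition}
A \emph{graph type} of order $(m,n)$ is a pair $(\Delta,\Theta)$, where $\Theta$
is a graph on $n$ vertices and $\Delta$ is an induced subgraph on $m$ vertices.
We call the vertices of $\Theta$ outside $\Delta$ \emph{free}. For an embedding
$\kappa\colon\Delta\injto\Gamma$, let $\#(\Gamma,\Theta,\kappa)$ be the number of
embeddings $\Theta\injto\Gamma$ that extend $\kappa$.

The graph $\Gamma$ is \emph{regular for} $(\Delta,\Theta)$ if this number is
independent of $\kappa$. It is \emph{$(m,n)$-regular} if it is regular for all
graph types of order $(m',n')$ with $m'\le m$ and $n'\le n$. The
\emph{$t$-vertex condition} is $(2,t)$-regularity.
\end{definition}

Throughout this section, $N(v)$ is the set of neighbors of $v$ in $\Theta$.

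\subsection{Supports of vertices}

\begin{definition}
A \emph{support} of a vertex $v$ of $\Theta$ is a set $S\subseteq N(v)$ such
that every vertex in $N(v)\setminus S$ is a common neighbor of some edge of
$\Theta(S)$.
\end{definition}

In particular, $N(v)$ is a support of $v$. The next lemma takes the place of
all enumerations of graph types.

\begin{lemma}\label{small}
Let $k\ge2$, and let $(\Delta,\Theta)$ be a graph type of order $(m,n)$ with
$m\le k$ and $m<n\le 2k+1$. If $\Theta$ is diamond-free, then some free vertex
has a support of size at most $k$.
\end{lemma}

\begin{proof}
Suppose not, and let $F$ be the set of free vertices. Then every vertex in $F$
has valency at least $k+1>m$, so $\Theta(F)$ has an edge.

Let $e=\{u,v\}$ be any edge of $\Theta(F)$, and put
\[
  C=N(u)\cap N(v),\qquad A=N(u)\setminus(C\cup\{v\}),\qquad
  B=N(v)\setminus(C\cup\{u\}).
\]
The sets $e,A,B,C$ are pairwise disjoint. If $C$ were empty, we would have
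$|A|,|B|\ge k$ and $n\ge 2k+2$. So there is a vertex $w\in C$. As $\Theta$ is
diamond-free, every other vertex in $C$ is a common neighbor of the edge
$\{v,w\}$. Thus $A\cup\{v,w\}$ is a support of $u$, and $|A|\ge k-1$. Likewise
$|B|\ge k-1$. Therefore
\[
  2k+1\ \ge\ n\ \ge\ |e|+|A|+|B|+|C|\ \ge\ 2+(k-1)+(k-1)+1\ =\ 2k+1 .
\]
It follows that $n=2k+1$, that $C=\{w\}$, and that every vertex of $\Theta$ is
adjacent to $u$ or to $v$. No vertex $a\in A$ is adjacent to $w$, since
otherwise $a$ and $v$ would be non-adjacent common neighbors of the edge
$\{u,w\}$. By symmetry, no vertex in $B$ is adjacent to $w$. Hence $N(w)=e$.
Having valency $2\le k$, the vertex $w$ lies in $\Delta$. We denote it by $w_e$.

By the previous paragraph, $\Theta(F)$ is connected and has $n-m\ge k+1$
vertices, and $e\mapsto w_e$ maps its edges injectively into the set
$V(\Delta)$ of size at most $k$. So $\Theta(F)$ is a tree with $k$ edges, and
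every vertex of $\Delta$ is of the form $w_e$. Let $x$ be a leaf of this tree,
lying on the edge $e=\{x,y\}$. Then $N(x)=\{y,w_e\}$, so the free vertex $x$ has
valency $2\le k$, a contradiction.
\end{proof}

\subsection{A counting lemma}
Let $v$ be a free vertex of a graph type $(\Delta,\Theta)$. For
$T\subseteq V(\Theta-v)$, let $\Theta_T$ be the graph obtained from $\Theta-v$ by
putting $v$ back with $T$ as its set of neighbors. Then $(\Delta,\Theta-v)$ and
$(\Delta,\Theta_T)$ are graph types, and $\Theta_{N(v)}=\Theta$.

\begin{lemma}\label{count}
Let $\Gamma$ be $k$-isoregular and diamond-free, and let $v$ be a free vertex of
$(\Delta,\Theta)$ with a support $S$ of size at most $k$. Then there is a
number $c$ such that for all $\kappa\colon\Delta\injto\Gamma$
\begin{equation}\label{identity}
  c\cdot\#(\Gamma,\Theta-v,\kappa)
  =\sum_{N(v)\subseteq T\subseteq V(\Theta-v)}\#(\Gamma,\Theta_T,\kappa).
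\end{equation}
\end{lemma}

\begin{proof}
We may assume that $\Theta-v$ embeds into $\Gamma$, as otherwise all the counts
vanish. We count the pairs $(\varphi,x)$, where
$\varphi\colon\Theta-v\injto\Gamma$ extends $\kappa$ and $x$ is a common neighbor
of $\varphi(S)$ outside the image of $\varphi$.

By $k$-isoregularity, the number $c_1$ of common neighbors of $\varphi(S)$ in
$\Gamma$ depends neither on $\kappa$ nor on $\varphi$. Exactly $c_2$ of them lie
in the image of $\varphi$, where $c_2$ is the number of common neighbors of $S$
in $\Theta-v$. With $c=c_1-c_2$, the number of pairs is thus the left-hand side
of \eqref{identity}.

On the other hand, extending $\varphi$ by $v\mapsto x$ gives an embedding of
$\Theta_T$ for exactly one $T\supseteq S$, namely for the set of all $z$ such
that $\varphi(z)$ is adjacent to $x$. For each $T\supseteq S$, every embedding
$\Theta_T\injto\Gamma$ that extends $\kappa$ arises from exactly one pair. So the
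number of pairs is $\sum_{T\supseteq S}\#(\Gamma,\Theta_T,\kappa)$.

Finally, let $T\supseteq S$ miss a vertex $z\in N(v)$. As $S$ is a support, $z$
and $v$ are non-adjacent common neighbors in $\Theta_T$ of an edge of
$\Theta(S)$. Then $\Theta_T$ does not embed into $\Gamma$. Hence only the sets
$T\supseteq N(v)$ contribute to the sum.
\end{proof}

\subsection{A criterion for \texorpdfstring{$(k,2k+1)$}{(k,2k+1)}-regularity}

\begin{proposition}\label{criterion}
Let $k\ge2$. Every $k$-isoregular diamond-free graph $\Gamma$ is
$(k,2k+1)$-regular.
\end{proposition}

\begin{proof}
Suppose that $\Gamma$ is not regular for some graph type $(\Delta,\Theta)$ of
order $(m,n)$ with $m\le k$ and $n\le2k+1$. Choose this type with $n$ as small
as possible and, subject to this, with as many edges in $\Theta$ as possible.

Since $\#(\Gamma,\Theta,\kappa)$ is not identically $1$, we have $m<n$. Since it
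is not identically $0$, the graph $\Theta$ embeds into $\Gamma$ and so is
diamond-free. By Lemma~\ref{small}, there is a free vertex $v$ to which
Lemma~\ref{count} applies. Now $\Theta-v$ has fewer vertices than $\Theta$, and
for $T\supsetneq N(v)$ the graph $\Theta_T$ has the same vertices as $\Theta$
and more edges. By the choice of $\Theta$, all terms of \eqref{identity} other
than the one with $T=N(v)$ are independent of $\kappa$. Then so is this
remaining term, which is $\#(\Gamma,\Theta,\kappa)$, a contradiction.
\end{proof}

\section{Point graphs of partial quadrangles}
A \emph{partial linear space of order $(s,t)$} is a finite geometry of points
and lines with $s+1$ points on each line, $t+1$ lines on each point, and at most
one line on any two points. In its \emph{point graph}, two distinct points are
adjacent when they are collinear.

\begin{definition}
A partial linear space of order $(s,t)$ is a \emph{partial quadrangle} of order
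$(s,t,\mu)$ if any three pairwise collinear points lie on a line, and any two
non-collinear points have exactly $\mu$ common neighbors in the point graph. It
is a \emph{generalized quadrangle} if, for each line, every point off the line
is collinear with exactly one point on it.
\end{definition}

A generalized quadrangle is a partial quadrangle with $\mu=t+1$.

\begin{theorem}[Ch.~Pech \cite{Pec21}]\label{main}
The point graph $\Gamma$ of a partial quadrangle satisfies the $5$-vertex
condition. If $\Gamma$ is $3$-isoregular, then it is $(3,7)$-regular.
\end{theorem}

\begin{proof}
Let the order be $(s,t,\mu)$. The common neighbors of two collinear points are
the other $s-1$ points of their line, so $\Gamma$ is diamond-free. Moreover, each
point has $s(t+1)$ neighbors, and two non-collinear points have $\mu$ common
neighbors, so $\Gamma$ is $2$-isoregular. The two claims are now the cases $k=2$
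and $k=3$ of Proposition~\ref{criterion}.
\end{proof}

\begin{example}
The computer searches in \cite{Pec21} leave the types $(K_3,K_n)$ for
$n=5,6,7$, which are then counted separately. Here they need no special
treatment. Any two neighbors of a vertex of $K_n$ form a support, and for these
types \eqref{identity} reads
$(s+2-n)\cdot\#(\Gamma,K_{n-1},\kappa)=\#(\Gamma,K_n,\kappa)$.
\end{example}

For completeness we derive the applications, following \cite{Rei15,Pec21}.

\begin{corollary}\label{gq}
The point graph of a generalized quadrangle of order $(q,q^2)$ is
$(3,7)$-regular. In particular, it satisfies the $7$-vertex condition.
\end{corollary}

\begin{proof}
By the axioms, three points that induce three, two, or one edges have $q-2$,
$0$, or $1$ common neighbors, respectively. By a theorem of R.~C.~Bose and
S.~S.~Shrikhande (\cite{BosShr72}, cf.~\cite[1.2.4]{PayTha09}), any three
pairwise non-collinear points in a generalized quadrangle of order $(q,q^2)$
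have exactly $q+1$ common neighbors. (For $q=1$ there are no such triples.) So
the point graph is $3$-isoregular, and Theorem~\ref{main} applies.
\end{proof}

Infinitely many of these graphs do not have rank $3$ (cf.~\cite{Rei15}). For a
vertex $x$ of $\Gamma$, the \emph{second subconstituent} $\Gamma_2(x)$ is
obtained by deleting $x$ and all its neighbors.

\begin{corollary}
The $6$-vertex condition holds for
\begin{enumerate}
\item every second subconstituent $\Gamma_2(x)$ of a $3$-isoregular point graph
$\Gamma$ of a partial quadrangle,
\item the point graph of every partial quadrangle of order $(q-1,q^2,q^2-q)$,
where $q\ge2$.
\end{enumerate}
\end{corollary}

\begin{proof}
About (1): Let $(\Delta,\Theta)$ have order $(m,n)$ with $m\le2$ and $n\le6$.
Add the same new isolated vertex to $\Delta$ and $\Theta$ to obtain a type
$(\Delta',\Theta')$. Extend $\kappa\colon\Delta\injto\Gamma_2(x)$ to
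$\kappa'\colon\Delta'\injto\Gamma$ by sending the new vertex to $x$. Then
$\#(\Gamma_2(x),\Theta,\kappa)=\#(\Gamma,\Theta',\kappa')$, and by
Theorem~\ref{main} this number is independent of $\kappa$.

About (2): By a theorem of A.~A.~Ivanov and S.~V.~Shpectorov
\cite[Theorem~A]{IvaShp91}, the point graph of a partial quadrangle of order
$(q-1,q^2,q^2-q)$ is a second subconstituent of the point graph of a generalized
quadrangle of order $(q,q^2)$. The latter graph is $3$-isoregular by the proof
of Corollary~\ref{gq}, so (1) applies.
\end{proof}

\section{Concluding remarks}
The proof shows where the numbers $5$ and $7$ come from. Lemma~\ref{small} fails
on $2k+2$ vertices, because the complete bipartite graph $K_{k+1,k+1}$ is
diamond-free and all its supports have size $k+1$. For $k=2$ and $k=3$ the bound
$2k+1$ in Proposition~\ref{criterion} cannot be raised either. Reichard
\cite{Rei15} reports a generalized quadrangle of order $(5,3)$ that violates the
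$6$-vertex condition, and one of order $(5,25)$ that violates the $8$-vertex
condition.

The assumption $k\ge2$ is also needed. The disjoint union of a triangle and a
$4$-cycle is $1$-isoregular and diamond-free, but not $(1,3)$-regular.

Finally, Proposition~\ref{criterion} is stated for general $k$ only in order to
treat both parts of Theorem~\ref{main} at once. Large values of $k$ give nothing
new, since $5$-isoregular graphs are already homogeneous \cite{Cam80}.

\end{document}
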